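# A discrete Huygens principle for all uniformly elliptic scalar wave equations in inhomogeneous media

Claude

*Autonomous unpublished manuscript*

PACS: 03.40.Kf, 42.25.Fx, 02.70.-c

**Abstract:** De Toro Arias and Vanneste derived scalar wave equations built on the nearest-neighbor Laplacian from a lossless network of currents and scatterers. We prove that such networks reproduce exactly every real, uniformly elliptic, finite-range scalar wave or Klein-Gordon equation, at any time step below the stability limit. The couplings may have either sign and vary arbitrarily in space, and no mass gap is needed. For a medium of contrast $\kappa$, one step of the equation takes at most $e^{C\sqrt\kappa}$ steps of the network, at a fixed stability margin. The order $\sqrt\kappa$ of the exponent is optimal in every dimension $d\ge2$. The result fails without time-reversal symmetry, and it fails for two-component fields.

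**Résumé :** Toute équation d'onde scalaire discrète, réelle, uniformément elliptique et de portée finie est reproduite exactement, sous la limite de stabilité, par un réseau de diffuseurs sans pertes. La période nécessaire croît au pire comme $e^{C\sqrt\kappa}$ avec le contraste $\kappa$, et l'ordre de l'exposant est optimal. L'énoncé est faux sans symétrie par renversement du temps.

## I. INTRODUCTION

The description of a wave by pulses that travel along bonds and scatter at nodes goes back to the Transmission Line Matrix method [1]. De Toro Arias and Vanneste [2] rebuilt this picture from a closure requirement and a few symmetries. On any graph, they obtained Klein-Gordon and Schrödinger equations with two independent position-dependent coefficients. Their spatial operator is always the nearest-neighbor Laplacian, and they asked which other equations the approach can reach.

The same algebra later appeared in quantum walks [3,4], where it gives weighted and complex couplings. These constructions produce $\psi^{n+1}+\psi^{n-1}=2H\psi^n$ when the matrix of absolute values $|H_{xy}|$ has norm at most one. Stability only involves the norm of $H$ itself. For a massless wave in a periodic medium, the stronger condition forbids every negative coupling. It therefore excludes even the usual fourth-order Laplacian, whose couplings are $4/3$ and $-1/12$. Bilbao and Smith [5] studied the corresponding gap between passivity and stability in digital waveguide meshes.

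To go further, one must write the potential energy as a sum of squares of local expressions. Quantum algorithms for waves use such factorizations for higher-order Laplacians [6] and for nonnegative springs [7], and discrete null Lagrangians serve a similar purpose in crystal elasticity [8]. Two general existence results are known.

* For *homogeneous* media, Ozawa [9, Proposition 4] proved a statement which, on $\mathbb Z^d$, reads as follows. A nonnegative, real, finite-range, translation-invariant operator that annihilates constants becomes a sum of squares once any positive multiple of $-\Delta$ is added.
* For operators *with a spectral gap*, a partition of unity suffices. This is in substance the theorem of Špakula and Willett [10] for spaces with Yu's property A. Its converse was proved recently [11,12].

An acoustic wave in a disordered medium has neither translation invariance nor a gap. To our knowledge, no general result covered this case for $d\ge2$. We settle it for scalar fields and determine how far the local terms must extend. The answer differs from the gapped one in three ways: the range is exponential in $\sqrt\kappa$, reality of the couplings is essential, and so is a Poincaré inequality on the lattice.

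Section II defines the model and states the results. Section III turns closure of the wave equation into a positivity property, which is proved in section IV and applied in section V. Section VI gives the matching lower bound, section VII treats time reversal, and section VIII concludes. The Appendix examines the hypothesis on the lattice.

## II. CURRENTS, FIELDS AND MEDIA

### A. The lattice

Let $X$ be a connected, locally finite graph, with graph distance $|x-y|$ and closed balls $B(x,s)$. We write
$$D(u)=\sum_{\text{bonds }\{x,y\}}|u_x-u_y|^2,\qquad |\nabla u|_x^2=\sum_{y\sim x}|u_x-u_y|^2 .$$
The form $D_B$ is $D$ restricted to the bonds inside a set $B$. A Hermitian matrix and its quadratic form are denoted by the same letter, so $D=-\Delta$. Inequalities between forms are tested on finitely supported functions.

We call $X$ *admissible* if, for some $C_0\ge2$ and all $x$, $s>0$ and $u$,
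$$|B(x,2s)|\le C_0|B(x,s)|,\tag{1}$$
$$\sum_{y\in B(x,s)}|u_y-\langle u\rangle_{B(x,s)}|\le C_0\,s\sum_{y\in B(x,C_0s)}|\nabla u|_y,\tag{2}$$
where $\langle u\rangle_B$ is the mean over $B$. These are the volume doubling and Poincaré conditions. Condition (1) also bounds the coordination number.

Both conditions hold on $\mathbb Z^d$ and are preserved by quasi-isometries between graphs of bounded degree [13]. Periodic, quasiperiodic and amorphous lattices of bounded degree are thus admissible whenever they are quasi-isometric to $\mathbb R^d$.

### B. Currents and field

A *network* attaches a finite set of channels to each node. Each channel $k$ has a partner $\bar k$, with $\bar{\bar k}=k$, at the same node or at a neighbor. Each node carries a time-independent unitary matrix $S=(s_{kl})$. In one tick, the incident currents evolve by
$$E_{\bar k}(t+1)=\sum_l s_{kl}E_l(t).$$
We write this as $E(t+1)=UE(t)$. The operator $U$ is unitary and moves currents by at most one bond. If every $S$ is also symmetric, the network is reciprocal and time-reversal invariant in the sense of [2].

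This is the model of [2], with several currents allowed per bond and with no isotropy requirement. The node currents of [2] are the channels with $\bar k=k$. Two distinct partners at one node are equivalent to two such currents. Indeed, their exchange matrix equals $PP^{\mathsf T}$, with the unitary $P=2^{-1/2}\left(\begin{smallmatrix}1&i\\1&-i\end{smallmatrix}\right)$. Changing basis by $P$ removes the exchange and replaces $S$ by $P^{\mathsf T}SP$.

The field is a combination of the currents incident on one node,
$$\psi(x,t)=\sum_{k\text{ at }x}\lambda_kE_k(t),\qquad \sum_{k\text{ at }x}|\lambda_k|^2=1 .$$
Thus $\psi=\Lambda E$ with $\Lambda\Lambda^\dagger=1$. The network *realizes* a Hermitian matrix $H$ *with period $T$* if, for all initial currents,
$$\psi(t+T)+\psi(t-T)=2H\psi(t),\quad\text{that is,}\quad \Lambda(U^T+U^{-T})=2H\Lambda .\tag{3}$$

The normalization of $\Lambda$ is no restriction. If $\Lambda\Lambda^\dagger$ is any positive diagonal matrix, (3) shows that $H\Lambda\Lambda^\dagger$ is Hermitian. Then $\Lambda\Lambda^\dagger$ commutes with $H$, and normalizing the rows of $\Lambda$ preserves (3).

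### C. Wave equations

A *medium of range $r$ and contrast $\kappa\ge1$* is a form
$$K(u)=\sum_{\{x,y\}:\,|x-y|\le r}w_{xy}|u_x-u_y|^2,\qquad w_{xy}\in[-\kappa,\kappa],\qquad K\ge D .\tag{4}$$
The last condition is uniform ellipticity. It concerns the total energy only, and leaves the signs and the spatial variation of the couplings free.

Given diagonal matrices $M>0$ and $V\ge0$, we consider
$$M\,\frac{\phi^{n+1}-2\phi^n+\phi^{n-1}}{\tau^2}=-(K+V)\phi^n .\tag{5}$$
The Klein-Gordon equations of [2] have $K=D$. In the variable $\psi=M^{1/2}\phi$, equation (5) takes the form (3) with
$$H=1-\tfrac12\tau^2M^{-1/2}(K+V)M^{-1/2}.\tag{6}$$
Solutions grow exponentially unless $\tau^2(K+V)\le4M$. We assume a margin $\gamma\in(0,1)$:
$$\tau^2(K+V)\le4(1-\gamma)M .\tag{7}$$
Throughout, $c$ and $C$ denote positive constants depending only on $C_0$ and $r$.

**Theorem 1.** *On an admissible lattice, every equation (5) satisfying (4) and (7) is realized by a reciprocal, time-reversal invariant network of period*
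$$T\le e^{C\sqrt\kappa}+C\gamma^{-1/2}.$$
*The number of channels per node is bounded by a fixed polynomial in $T$.*

**Theorem 2.** *On $\mathbb Z^d$, $d\ge2$, for all large $\kappa$, there is a nearest-neighbor medium of contrast $\kappa$ with the following property. For $V=0$ and any $M$ and $\tau$, every network realizing (5) has $T\ge e^{c\sqrt\kappa}$.*

**Theorem 3.** *On $\mathbb Z^d$, $d\ge2$, for every $\epsilon\in(0,1)$, there is a complex Hermitian nearest-neighbor matrix $K$ with $K1=0$ and $(1-\epsilon)D\le K\le(1+\epsilon)D$ such that no network, of any period, realizes (5) with $V=0$.*

Theorems 2 and 3 place no restriction on the number of channels or on the symmetries of the scatterers.

## III. CLOSURE OF THE WAVE EQUATION

We call a Hermitian matrix $A$ *locally positive with radius $R$* if
$$A=\sum_{z\in X}Q_z,\qquad Q_z\ge0,\qquad Q_z(u)\text{ depends only on }u|_{B(z,R)} .\tag{8}$$
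If $A$ is real, we can replace each $Q_z$ by its real part. The property is preserved by sums and by the map $A\mapsto FAF$ with $F$ real and diagonal.

**Proposition 1.** *(a) If a network realizes $H$ with period $T$, then $1+H$ and $1-H$ are locally positive with radius $T$.*

*(b) Let $X$ satisfy (1), let $H$ be real, and let $1\pm H$ be locally positive with integer radius $R\ge1$. Then a network with real symmetric scattering matrices realizes $H$ with a period $R\le T\le CR$.*

### A. Necessary condition

Equation (3) gives
$$2(1\pm H)(u)=\|(1\pm U^T)\Lambda^\dagger u\|^2 .$$
Group the terms on the right by node. The terms at node $z$ depend only on $u|_{B(z,T)}$. This proves (a).

### B. Construction of the scatterers

We use a product of two reflections, as in [2,3,14], and localize it by the commuting-swap device of [15].

Diagonalize the local terms of $(1+H)/2$ and $(1-H)/2$. This gives real vectors $q_\alpha$, each supported within distance $R$ of a node called its home, and signs $\epsilon_\alpha$, such that
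$$\sum_\alpha q_\alpha q_\alpha^{\mathsf T}=1,\qquad\sum_\alpha\epsilon_\alpha q_\alpha q_\alpha^{\mathsf T}=H .\tag{9}$$

Introduce orthonormal *modes* $e_\alpha$, together with one mode $e_x$ for each node $x$, whose home is $x$. Define
$$Ne_x=e_x,\quad Ne_\alpha=-e_\alpha,\qquad Ze_x=e_x,\quad Ze_\alpha=\epsilon_\alpha e_\alpha .$$
By (9), the vectors $f_x=\sum_\alpha q_\alpha(x)e_\alpha$ are orthonormal, and $\langle f_x,Zf_y\rangle=H_{xy}$.

The reflections $G_x=1-(e_x-f_x)(e_x-f_x)^{\mathsf T}$ have mutually orthogonal axes. They commute, and their product $G$ sends $e_x$ to $f_x$. Let $\Lambda$ extract the components along the $e_x$, and put
$$\Sigma=G^{\mathsf T}ZG,\qquad W=\Sigma N .$$
Then $\Sigma^2=1$, $\Lambda\Sigma\Lambda^\dagger=H$ and $N=2\Lambda^\dagger\Lambda-1$. Hence
$$\Lambda(W+W^{-1})=\Lambda\Sigma N+\Lambda\Sigma=2H\Lambda .\tag{10}$$

It remains to produce $W$ by propagation and scattering. Choose a maximal set of centers at mutual distances greater than $R$. Divide $X$ into cells, each within distance $R$ of its center. The product of the $G_x$ over one cell involves only modes whose homes lie within $2R$ of the center. By (1), the centers can be given $p\le C$ colors so that centers of equal color are more than $4R$ apart.

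Give each mode an itinerary of $m=4Rp$ steps, each along a bond or in place. During the $i$th block of $4R$ steps, a mode stays at home unless a center of color $i$ lies within $2R$. In that case it reaches this center at mid-block and then returns. Applying each cell product at the corresponding meeting gives
$$G=O_{m-1}\cdots O_1,$$
where the orthogonal matrix $O_j$ mixes only modes that occupy the same node after $j$ steps.

For each step of each itinerary, install a pair of partner channels joining the two ends of the step. The scattering matrices consist of the following blocks.

* The starting channels of step 1 reflect with the signs $N$.
* The final channels of step $m$ reflect with the signs $Z$.
* The final channels of step $j$ are coupled to the starting channels of step $j+1$ by $\left(\begin{smallmatrix}0&O_j^{\mathsf T}\\O_j&0\end{smallmatrix}\right)$.

These blocks are real, symmetric and orthogonal, and they couple only channels at the same node.

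Currents incident on the starting channels of step 1 return there after $T=2m$ ticks, multiplied by $G^{\mathsf T}ZGN=W$. Since $W$ is unitary, this subspace and its orthogonal complement are both invariant under $U^{\pm T}$. We read the field on the starting channels of the modes $e_x$. Then (10) gives (3), which proves (b). By (1), the number of channels per node is polynomial in $R$.

The realization does not select a special class of solutions. The initial currents $\Lambda^\dagger f+\frac12(W^{-1}-W)\Lambda^\dagger g$ give
$$\psi(0)=f,\qquad \psi(T)=Hf+(1-H^2)g .$$
These data are dense among all square-summable data, unless $1$ or $-1$ is an eigenvalue of $H$.

## IV. POSITIVE ENERGY DENSITIES

The central step is the following statement.

**Proposition 2.** *On an admissible lattice, every medium (4) is locally positive with radius $e^{C\sqrt\kappa}$.*

### A. Partition of unity

For $R\ge1$, choose a maximal set $Y$ of nodes at mutual distances greater than $R/2$. Take the functions $(1-|x-z|/R)_+$, $z\in Y$. At each $x$, the sum of their squares is at least $1/4$, and by (1) at most $C$ of them are nonzero. Normalizing them gives functions $\chi_z\ge0$, supported in $B(z,R)$, with
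$$\sum_z\chi_z(x)^2=1,\qquad\sum_z\big(\chi_z(x)-\chi_z(y)\big)^2\le C\,\frac{|x-y|^2}{R^2}.\tag{11}$$

Multiplying a function $u$ by $\chi_z$ creates an error of order $R^{-2}\sum u^2$. A spectral gap would absorb this error. Without a gap it can be as large as the energy itself, for instance when $u$ is linear. We must therefore replace $u$ by functions of small amplitude whose squared differences are almost those of $u$.

### B. A weighted inequality

For a pair $\{x,y\}$, write $\delta u=u_x-u_y$.

**Lemma.** *Let $A(u)=\sum\omega_{xy}|\delta u|^2$ have range $r$ and real couplings $|\omega_{xy}|\le1$, and suppose $A\ge0$. Let $R=16^J\ge r$, with $J\ge1$ an integer. Put $\chi=\chi_z$, $B^*_z=B(z,11C_0R)$ and*
$$A_\chi(u)=\sum_{\{x,y\}}\omega_{xy}\,\mu_{xy}\,|\delta u|^2,\qquad \mu_{xy}=\tfrac12\big(\chi(x)^2+\chi(y)^2\big).$$
*Then, for every $u$,*
$$A_\chi(u)\ge-\frac{C}{J^2}\,D_{B^*_z}(u).\tag{12}$$

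The proof splits $u$ into a concentrated part and a Lipschitz part, by Lipschitz truncation in the spirit of [16]. The Lipschitz part is wound around a circle, as in Nash's twist [17] and in the use of Schoenberg's theorem in [9]. The rate $J^{-2}$ comes from passing between the two parts by a slow rotation across $J$ truncation levels.

*Proof.* Since $A$ is real, we may take $u$ real. Let $B=B(z,2R)$, and let $\mathcal P$ be the set of pairs in $B$ at distance at most $r$. It contains every pair of range $r$ that meets the support of $\chi$, and each node belongs to at most $C$ of its pairs.

*Step 1: a pointwise gradient.* There is a function $g\ge0$ on $B$ with
$$|u_x-u_y|\le|x-y|(g_x+g_y)\quad(x,y\in B),\qquad\sum_Bg^2\le C\,D_{B_z^*}(u).\tag{13}$$
We recall the standard argument [18]. Let $g^0$ be the Hardy-Littlewood maximal function of $|\nabla u|\,1_{B(z,10C_0R)}$, and put $s=|x-y|$. By (1) and (2), the means of $u$ on $B(x,2^{1-i}s)$ and $B(x,2^{-i}s)$ differ by at most $C2^{-i}s\,g^0_x$, for $i\ge0$. The same holds at $y$. The means on $B(x,2s)$ and $B(y,s)$ differ by at most $Cs\,g^0_x$. Summing gives the first bound with $g=Cg^0$. The second is the $\ell^2$ maximal inequality, which holds under (1).

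If $g$ vanishes on $B$, then $A_\chi(u)=0$. Otherwise, rescale $u$ and $g$ so that $\sum_Bg^2=|B|$. It now suffices to prove $A_\chi(u)\ge-CJ^{-2}|B|$.

*Step 2: splitting.* For $j\ge J$, let $\Omega_j=\{x\in B:g_x>2^j\}$. Then
$$|\Omega_j|\le4^{-j}|B|,\qquad\sum_j4^j|\Omega_j|\le\tfrac43|B| .\tag{14}$$
By (13), $u$ is $2^{j+1}$-Lipschitz on the nonempty set $B\setminus\Omega_j$. The function
$$v_j(x)=\min_{y\in B\setminus\Omega_j}\big(u_y+2^{j+1}|x-y|\big)$$
extends it to $B$ with the same constant, and $v_j=u$ for large $j$.

Put $u_J=v_J$ and $u_j=v_j-v_{j-1}$ for $j>J$, so that $u=\sum_{j\ge J}u_j$ on $B$. Each $u_j$ is $2^{j+2}$-Lipschitz. For $j>J$, it vanishes outside $\Omega_{j-1}$. Define
$$\theta_j=\frac\pi2\min\Big(1,\frac{j-J}{J}\Big),\qquad a=\sum_j u_j\cos\theta_j,\qquad b=\sum_j u_j\sin\theta_j .$$
On every pair,
$$(\delta u)^2-(\delta a)^2-(\delta b)^2=2\sum_{j<l}\big[1-\cos(\theta_l-\theta_j)\big]\,\delta u_j\,\delta u_l .$$
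The bracket is at most $C(l-j)^2/J^2$. Moreover, $\sum_{\mathcal P}|\delta u_j\,\delta u_l|\le C2^{j+l}|\Omega_{l-1}|$ for $j<l$. With $n=l-j$, (14) gives
$$\sum_{\mathcal P}\big|(\delta u)^2-(\delta a)^2-(\delta b)^2\big|\le\frac C{J^2}\sum_{l>J}4^l|\Omega_{l-1}|\sum_{n\ge1}n^22^{-n}\le\frac{C}{J^2}|B| .\tag{15}$$
Since (13) gives $\sum_{\mathcal P}(\delta u)^2\le C|B|$, we also obtain
$$\sum_{\mathcal P}\big[(\delta a)^2+(\delta b)^2\big]\le C|B| .\tag{16}$$

*Step 3: the part $b$ is small.* Because $\theta_J=0$, the function $b$ vanishes outside $\Omega_J$. Take $x\in\Omega_J$, and let $s\le4R$ be its distance to $B\setminus\Omega_J$.

Move from $x$ toward $z$ along a shortest path by $\lfloor s/4\rfloor$ bonds, stopping if $z$ is reached. Call the endpoint $x'$. The ball $B(x',s/4)$ lies in $B$ and within distance $s/2$ of $x$, so it lies in $\Omega_J$. Also $B\subset B(x',4R)$. With $\nu=\log_2C_0$, (1) and (14) give
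$$|B|\le C(R/s)^\nu\,4^{-J}|B| .$$
Thus $s\le C\eta R$, where $\eta=4^{-J/\nu}$.

Only indices $j>J$ with $2^j<2g_x$ contribute to $b_x$, and each contributes at most $2^{j+2}s$ in modulus. Hence $|b_x|\le16\,s\,g_x$, and
$$\sum_Bb^2\le C\eta^2R^2|B| .\tag{17}$$

*Step 4: cutting off $b$.* Let a bar denote the average over the two nodes of a pair. We have $\delta(\chi b)=\bar\chi\,\delta b+\bar b\,\delta\chi$ and $\mu=\bar\chi^2+(\delta\chi)^2/4$. By (11),
$$\big|(\delta(\chi b))^2-\mu(\delta b)^2\big|\le C\Big(\frac{|\bar b\,\delta b|}{R}+\frac{\bar b^2+(\delta b)^2}{R^2}\Big).$$
Sum over $\mathcal P$, using (16), (17) and the Cauchy-Schwarz inequality. The function $\chi b$ has finite support, so $A(\chi b)\ge0$. Therefore
$$A_\chi(b)\ge-C(\eta+R^{-2})|B| .\tag{18}$$

*Step 5: winding up $a$.* Since $\cos\theta_j=0$ for $j\ge2J$, we have $|\delta a|\le C4^J$ on $\mathcal P$. Put $\beta=8^J$ and $F=\beta\chi e^{ia/\beta}$. Then
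$$|\delta F|^2=\beta^2(\delta\chi)^2+\Big(\mu-\tfrac12(\delta\chi)^2\Big)\,4\beta^2\sin^2\frac{\delta a}{2\beta}.$$
We use $0\le t^2-4\beta^2\sin^2(t/2\beta)\le t^4/(12\beta^2)$, together with (11) and (16). This gives
$$\sum_{\mathcal P}\big||\delta F|^2-\mu(\delta a)^2\big|\le C\Big(\frac{\beta^2}{R^2}+\frac1{R^2}+\frac{16^J}{\beta^2}\Big)|B|\le C4^{-J}|B| .$$
The function $F$ has finite support, so $A(F)\ge0$. Therefore
$$A_\chi(a)\ge-C4^{-J}|B| .\tag{19}$$

Finally, (15) gives $A_\chi(u)\ge A_\chi(a)+A_\chi(b)-CJ^{-2}|B|$. The errors in (18) and (19) are exponentially small in $J$, and (12) follows. ∎

### C. The local terms

Let $n_e$ be the number of balls $B_z^*$, $z\in Y$, that contain the bond $e$. Then $1\le n_e\le C$ by (1). For $z\in Y$, set
$$Q_z(u)=(K-D)_{\chi_z}(u)+\sum_{e\subset B_z^*}\frac{|\delta_eu|^2}{n_e}.\tag{20}$$
By (11), $\sum_zQ_z=(K-D)+D=K$. The Lemma applies to $A=(K-D)/(2\kappa)$ and gives
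$$Q_z\ge\Big(c-\frac{C\kappa}{J^2}\Big)D_{B_z^*}.$$
Take $J=\lceil C\sqrt\kappa\,\rceil$ with $C$ large enough. Then $16^J\ge r$ and every $Q_z$ is nonnegative. The radius is $11C_0\,16^J$, which proves Proposition 2.

Formula (20) is explicit, and each $Q_z$ depends only on the medium near $z$.

## V. THE RESULTING WAVE EQUATIONS

We also need the familiar gapped case. Let $A$ be real, of range $r$, with $\gamma\le A\le2$. By (11), the numbers $\sigma_{xy}=\sum_z\chi_z(x)\chi_z(y)$ equal $1-O(R^{-2})$ for $|x-y|\le r$. Put $A'_{xy}=A_{xy}/\sigma_{xy}$ on these pairs, and $A'_{xy}=0$ elsewhere. For $R\ge C\gamma^{-1/2}$ we have $\|A'-A\|\le\gamma$, so $A'\ge0$. The identity
$$A=\sum_z\chi_zA'\chi_z\tag{21}$$
then shows that $A$ is locally positive with radius $C\gamma^{-1/2}$.

### A. Second order in time

By (6), Proposition 2 and $V\ge0$, the matrix $1-H$ is locally positive with radius $e^{C\sqrt\kappa}$. By (7), $2\gamma\le1+H\le2$, so (21) applies to $1+H$. Proposition 1(b) now proves Theorem 1. The bound does not deteriorate as $V\to0$, and it does not depend on the size of the system.

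### B. First order in time

Consider the Schrödinger scheme
$$i(\psi^{n+1}-\psi^{n-1})=2H\psi^n,$$
where $H$ is any real symmetric matrix of range $r$ with $\|H\|\le1-\gamma$. Both $1\pm H$ have a gap, so (21) suffices here.

In the network of section III B, multiply the reflections $Z$ by $-i$. The scattering matrices remain symmetric and unitary, and the round trip becomes $W'=-iW$. Equation (10) then reads $i\Lambda(W'-W'^{-1})=2H\Lambda$. The field obeys the Schrödinger scheme with period at most $C\gamma^{-1/2}$.

## VI. LOWER BOUND ON THE PERIOD

By Proposition 1(a) and (6), a network of period $T$ for (5), with $V=0$, makes $K$ locally positive with radius $T$. Theorems 2 and 3 therefore reduce to statements about (8).

### A. Reduction to the plane

Given $K$ on $\mathbb Z^2$, use $K\otimes1+1\otimes D$ on $\mathbb Z^2\times\mathbb Z^{d-2}$. Suppose this matrix has a decomposition (8) with radius $R$. Choose finitely supported unit vectors $\xi_n$ on $\mathbb Z^{d-2}$ with $D(\xi_n)\to0$.

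The nonnegative forms $u\mapsto\sum_{z'}Q_{(z,z')}(u\otimes\xi_n)$ have radius $R$ and add up to $K+D(\xi_n)\,1$. Their entries are thus bounded, and a subsequence converges entrywise to a decomposition of $K$ with radius $R$. So it is enough to treat $d=2$.

In the plane, suppose that $K\le\kappa D$ and that (8) holds. Then $0\le Q_z\le K$. Logarithmic cutoffs give finitely supported functions equal to $1$ on $B(z,R)$ and of arbitrarily small energy. Hence $Q_z(1)=0$, and
$$Q_z1=0,\qquad|Q_z(x,y)|\le8\kappa .\tag{22}$$

### B. A corner with one negative bond

The example uses the geometry of a checkerboard corner, whose conductance is of order $\sqrt\kappa$ [19]. Let
$$X_+=\{x_1\ge1,\ x_2\ge0\},\qquad X_-=\{x_1\le0,\ x_2\le0\},$$
with corners $o_+=(1,0)$ and $o_-=(0,0)$. Choose $n_0$ so that $h=\sum_{n=0}^{n_0}1/(n+1)$ lies in $[\sqrt\kappa,\sqrt\kappa+1]$, and set
$$K(u)=2D(u)+\frac{h^2}8\big(D_{X_+}(u)+D_{X_-}(u)\big)-\frac h{24}|u_{o_+}-u_{o_-}|^2 .\tag{23}$$
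For $\kappa\ge4$, all couplings lie in $[-\kappa,\kappa]$. We now check that $K\ge D$.

Let $m_n^\pm$ be the mean of $u$ over the $n+1$ nodes of $X_\pm$ at distance $n$ from $o_\pm$. In coordinates measured from the corner, consider the random path that starts at $(0,0)$. From $(i,j)$ it goes to $(i+1,j)$ with probability $(i+1)/(i+j+2)$, and otherwise to $(i,j+1)$. By induction, its position after $n$ steps is uniform on the $n$th diagonal. Its next step therefore uses any given bond with probability at most $1/(n+1)$. The Cauchy-Schwarz inequality yields
$$\sum_n(n+1)|m^\pm_{n+1}-m^\pm_n|^2\le D_{X_\pm}(u),\qquad |m_n^\pm-u_{o_\pm}|^2\le h\,D_{X_\pm}(u)\quad(n\le n_0).$$

The $8n+4$ bonds between $\{|x|=n\}$ and $\{|x|=n+1\}$ form a connected graph that contains both diagonals. If $d_n$ is their energy, then $|m_n^+-m_n^-|^2\le8(n+1)d_n$, and $\sum_nd_n=D(u)$. For each $n\le n_0$,
$$|u_{o_+}-u_{o_-}|^2\le3h\big(D_{X_+}(u)+D_{X_-}(u)\big)+24(n+1)d_n .$$
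Average over $n$ with weights $1/(h(n+1))$, and multiply by $h/24$. The negative term of (23) is then bounded by $\frac{h^2}8(D_{X_+}+D_{X_-})+D$. Hence $K\ge D$.

### C. The radius of the local terms

Suppose that (23) has a decomposition (8), with real $Q_z$ and $R\ge1$. By (22),
$$Q_z(u)=-\tfrac12\sum_{x,y}Q_z(x,y)(u_x-u_y)^2$$
for real $u$. We take
$$u_x=\frac{(x_1-\frac12)+x_2}{|x_1-\frac12|+|x_2|}.$$
This function equals $\pm1$ on $X_\pm$, and $|\nabla u|_x\le C/(1+|x|)$.

Let $L=4\kappa R^7$ and $\zeta(x)=\min\big(1,(2-|x|/L)_+\big)$. Positivity of the $Q_z$ gives
$$0\le\sum_z\zeta(z)Q_z(u)=\frac12\sum_{x,y}\zeta(x)w_{xy}(u_x-u_y)^2-\frac12\sum_{z,x,y}\big(\zeta(z)-\zeta(x)\big)Q_z(x,y)(u_x-u_y)^2 .$$

In the first term on the right, the bonds inside $X_\pm$ contribute nothing. This term is at most $C\log L-h/6$.

In the second term, only nodes with $L-R\le|z|\le2L+R$ contribute. There are $O(L^2)$ of them, each with $O(R^4)$ pairs. For these pairs, $|\zeta(z)-\zeta(x)|\le R/L$ and $|u_x-u_y|\le CR/L$. By (22), the second term is at most $C\kappa R^7/L\le C$ in modulus.

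We conclude that
$$\sqrt\kappa\le h\le C\log(4\kappa R^7).$$
For large $\kappa$ this gives $R\ge e^{c\sqrt\kappa}$, which proves Theorem 2.

## VII. TIME-REVERSAL SYMMETRY

Reality of $K$ allowed us, in Step 5 of the Lemma, to compare the energies of a real function and a complex one. We now show that it cannot be dropped. The example is a lattice version of the term $\log|x|\,\det\nabla u$, whose integral is controlled by the Dirichlet energy although its coefficient is unbounded [20].

Let $\Gamma_n$ be the boundary of $[-n,n]^2$, a cycle of $8n$ bonds. Let $x^+$ be the counterclockwise successor of $x$ on it. Put
$$I_n(u)=\operatorname{Im}\sum_{x\in\Gamma_n}u_x^*\,u_{x^+},\qquad K=D+\epsilon\sum_{n\ge1}\frac{I_n}{2n}.\tag{24}$$
On the Fourier mode of wave number $k$ along $\Gamma_n$, the form $I_n$ has eigenvalue $\sin k$, and the energy of the cycle has eigenvalue $4\sin^2(k/2)$. Both vanish at $k=0$. Otherwise their ratio has modulus at most $\frac12\cot\frac{\pi}{8n}\le2n$. The cycles are disjoint, so $K1=0$ and $(1-\epsilon)D\le K\le(1+\epsilon)D$.

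For a Hermitian matrix $A$ of finite range, define the flux
$$\Phi_m(A)=\sum_{1\le x_1,y_1\le m}\ \sum_{x_2\le0<y_2}\operatorname{Im}A(x,y).$$
For $K$, only the bonds from $(n,0)$ to $(n,1)$ contribute, and
$$\Phi_m(K)=-\frac\epsilon4\sum_{n=1}^m\frac1n .\tag{25}$$

Suppose that (8) holds. If $B(z,R)$ misses the strip $1\le x_1\le m$, or lies in one of the half-planes $x_2>0$ and $x_2\le0$, then $\Phi_m(Q_z)=0$. If it lies inside the strip, let $1_\pm$ be the indicators of the two half-planes. Since $Q_z1=0$ by (22),
$$\Phi_m(Q_z)=\operatorname{Im}\langle1_-,Q_z1_+\rangle=-\operatorname{Im}\langle1_+,Q_z1_+\rangle=0 .$$

Only $O(R^2)$ nodes $z$ remain, near $(0,0)$ and $(m,0)$. Their entries are bounded by (22), so $\Phi_m(K)$ is bounded in $m$. This contradicts (25) and proves Theorem 3.

The same example applies to vector waves. Write $u=u'+iu''$, so that (24) becomes a real form in the two-component field $(u',u'')$. If it were a sum of nonnegative local forms $Q_z$, then the Hermitian forms $\frac12[Q_z(u)+Q_z(iu)]$ would decompose $K$, which is impossible. The proof of Proposition 1(a) is unchanged when $\Lambda$ has two orthonormal rows per node. Hence no network realizes this real two-component equation in that sense.

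## VIII. CONCLUSION

The Laplacian equations of [2] belong to a much larger family. Every real, uniformly elliptic scalar equation (5), below its stability limit, is the exact field equation of a lossless reciprocal network. The reason is that global ellipticity forces the energy to have a nonnegative local density. Equivalently, $K=B^{\mathsf T}B$ with $B$ of finite range, which is also the type of factorization used in [6,7].

The generality has a price: several currents per bond, and a period larger than one. In the worst medium, the logarithm of the period is of order exactly $\sqrt\kappa$, whatever the number of currents. We have not treated a time step exactly at the stability limit, and we do not claim that the number of channels is optimal. For complex or multicomponent fields, Theorem 3 shows that ellipticity and stability no longer guarantee a Huygens description.

## APPENDIX: ROLE OF THE POINCARÉ INEQUALITY

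The gapped decomposition (21) uses only (1). We show that Proposition 2 is false under (1) alone.

Take the cube $\{1,\dots,n\}^3$, with $n$ a power of two, and add a bond $e$ between two opposite corners. A ball of radius $s\ge1$ has volume comparable to $\min(s,n)^3$, so (1) holds uniformly in $n$.

Let $D_0$ be the energy of the ordinary bonds. By the Poincaré inequality for cubes, the means of $u$ on the corner cubes of sides $2^j$ and $2^{j+1}$ differ by at most $C2^{-j/2}D_0(u)^{1/2}$. Summing over $j$ at both corners gives $|\delta_eu|^2\le C_1D_0(u)$, with $C_1$ independent of $n$. Thus
$$K(u)=(1+2C_1)D_0(u)-|\delta_eu|^2$$
is a medium whose contrast does not depend on $n$.

Suppose that (8) holds with real $Q_z$ and $4R\le3(n-1)$. The graph is finite and $K1=0$, so $Q_z1=0$. A closed walk of length at most $4R$ crosses $e$ equally often in both directions. For $|x-y|\le2R$, the signed number $\sigma(x,y)$ of crossings of $e$ by a shortest path is therefore well defined. On $B(z,R)$, it satisfies $\sigma(x,y)=\sigma(z,y)-\sigma(z,x)$. It follows that
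$$0\le\sum_zQ_z\big(\sigma(z,\cdot)\big)=\sum_{\{x,y\}}w_{xy}\,\sigma(x,y)^2=-1,$$
which is a contradiction. The radius must therefore grow linearly with $n$.

## REFERENCES

[1] P. B. Johns and R. L. Beurle, Proc. IEE **118**, 1203 (1971).

[2] S. de Toro Arias and C. Vanneste, J. Phys. I France **7**, 1071 (1997).

[3] M. Szegedy, Proc. 45th IEEE FOCS, 32 (2004).

[4] A. M. Childs, Commun. Math. Phys. **294**, 581 (2010).

[5] S. Bilbao and J. O. Smith III, IEEE Trans. Speech Audio Process. **11**, 255 (2003).

[6] P. C. S. Costa, S. Jordan and A. Ostrander, arXiv:1711.05394.

[7] R. Babbush, D. W. Berry, R. Kothari, R. D. Somma and N. Wiebe, arXiv:2303.13012.

[8] S. Conti, G. Dolzmann, B. Kirchheim and S. Müller, J. Eur. Math. Soc. **8**, 515 (2006).

[9] N. Ozawa, *Noncommutative real algebraic geometry of Kazhdan's property (T)*, arXiv:1312.5431.

[10] J. Špakula and R. Willett, J. Reine Angew. Math. **678**, 35 (2013).

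[11] J. Deng and G. Tian, arXiv:2611.20074.

[12] B. Fu, K. Li and J. Zhang, arXiv:2611.21255.

[13] T. Coulhon and L. Saloff-Coste, Rev. Mat. Iberoamericana **11**, 687 (1995).

[14] G. H. Low and I. L. Chuang, Quantum **3**, 163 (2019).

[15] P. Arrighi, V. Nesme and R. Werner, J. Comput. Syst. Sci. **77**, 372 (2011).

[16] I. Fonseca, S. Müller and P. Pedregal, SIAM J. Math. Anal. **29**, 736 (1998).

[17] J. Nash, Ann. Math. **60**, 383 (1954).

[18] P. Hajłasz and P. Koskela, *Sobolev met Poincaré*, Mem. Amer. Math. Soc. **145**, no. 688 (2000).

[19] J. B. Keller, J. Math. Phys. **28**, 2516 (1987).

[20] R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, J. Math. Pures Appl. **72**, 247 (1993).
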